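\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{qst}[dfn]{Question}
\renewcommand{\refname}{Bibliography}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{The relation between packing and covering densities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest translative covering density of a $d$-dimensional convex body with translative packing density at least $1-\e$ has order $1+d\ln d/\ln(2/\e)$, uniformly in $\e$. For congruent copies of bodies not too far from a ball, and $\e$ tending to zero not too fast, we find the sharp constant. We also show that any numbers $0<x<1<y$ are the packing and covering densities of a convex body in every large dimension. Hence the dimension-free form of Kuperberg's conjecture, proposed by Prosanov, fails in both directions.
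\end{abstract}

\section{Introduction}

\subsection{Packing and covering densities}

A \emph{convex body} is a compact convex subset of $\R^d$ with interior points. We write $B(r)$ for the closed Euclidean ball of radius $r$ about the origin. A locally finite family $\{C_i\}$ of congruent copies of a convex body $C$ is a \emph{packing} if the interiors of its members are disjoint, and a \emph{covering} if their union is $\R^d$. Its upper and lower densities are the upper and lower limits of
$$\frac{\sum_i\vol(C_i\cap B(r))}{\vol B(r)}$$
as $r\to\infty$. The \emph{packing density} $\delta(C)$ is the supremum of the upper densities of packings, and the \emph{covering density} $\theta(C)$ is the infimum of the lower densities of coverings. Allowing only translates we get $\delta_T(C)$ and $\theta_T(C)$, and allowing only the translates along one lattice we get $\delta_L(C)$ and $\theta_L(C)$. Thus
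\begin{equation}\label{chain}
\delta_L\le\delta_T\le\delta\le1\le\theta\le\theta_T\le\theta_L.
\end{equation}

In each of the three settings the packing density equals 1 exactly when the covering density does, because both conditions say that $C$ tiles. W.~Kuperberg conjectured that in every fixed dimension this equivalence is stable \cite[Section 1.10]{BMP}. Prosanov \cite{Pr} proved the translative version. For $0<\e\le d^{-d-1}$ his theorem reads
\begin{equation}\label{pros}
\begin{aligned}
\delta_T(C)>1-\e\quad&\Longrightarrow\quad\theta_T(C)<\big(1+\e^{\frac1{d+1}}\big)^{d+1},\\
\theta_T(C)<1+\e\quad&\Longrightarrow\quad\delta_T(C)>\big(1-\e^{\frac1{d+1}}\big)^{d+1}.
\end{aligned}
\end{equation}
These bounds are close to 1 only for $\e$ below $d^{-d}$, and he asked whether the dimension really plays a role.

\begin{qst}[Prosanov]\label{Q}
Given $\e>0$, can one find $\mu>0$ such that the following implications hold for convex bodies of all dimensions?
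$$(1)\ \ \delta(C)\le1-\e\ \Rightarrow\ \theta(C)\ge1+\mu,\qquad (2)\ \ \theta(C)\ge1+\e\ \Rightarrow\ \delta(C)\le1-\mu.$$
\end{qst}

Behind this question stands the problem of G.~Fejes T\'oth and W.~Kuperberg \cite{FTK}: describe the set $\Omega_d$ of all pairs $(\delta(C),\theta(C))$ in dimension $d$, and its translative and lattice analogues. Our main theorem gives an outer and an inner description which match in high dimensions.

\begin{thm}\label{main}
There are absolute constants $c>0$ and $d_0$ such that the following holds for $d\ge d_0$.
\vskip0.2cm
(1) Every $d$-dimensional convex body $C$ with $\delta_T(C)=x<1$ satisfies
$$\theta_T(C)\le e^{1/\ln d}\left(2+\frac{x}{\ln\frac1{1-x}}\;d\ln(d\ln d)\right).$$

(2) Suppose that
$$2^{-d/200}\le x<1,\qquad 1+2^{-d/200}\le y\le\frac{c\,d\ln d}{\ln\frac2{1-x}}.$$
Then there is a centrally symmetric $d$-dimensional convex body $C$ with $\delta_T(C)=x$ and $\theta_T(C)=y$. The same is true with $(\delta,\theta)$ or $(\delta_L,\theta_L)$ in place of $(\delta_T,\theta_T)$.
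\end{thm}

The functions $x/\ln\frac1{1-x}$ and $1/\ln\frac2{1-x}$ are decreasing and have the same order on $(0,1)$. Hence, up to absolute constant factors, for all $0<\e<1$
\begin{equation}\label{order}
\sup\{\theta_T(C):\ \delta_T(C)\ge1-\e\}\ \asymp\ 1+\frac{d\ln d}{\ln(2/\e)}.
\end{equation}
For example, a packing which leaves uncovered only an $e^{-d}$ part of space guarantees a covering of density $O(\ln d)$, and nothing better. To guarantee a bounded covering density one needs $\e\le d^{-c'd}$ for some $c'>0$, so the scale of $\e$ in the first line of \eqref{pros} is the true one. Part (2) also shows that the only dimension-free relation between the two densities is the obvious one.

\begin{crl}
Both implications of Question~\ref{Q} fail for every $0<\e<1$. Moreover,
$$\bigcup_d\Omega_d=\{(1,1)\}\cup\big((0,1)\times(1,\infty)\big),$$
and the same holds for translative and for lattice densities.
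\end{crl}

For bodies that are not too far from a ball we obtain an asymptotic formula, in the original setting of congruent copies. Call $C$ \emph{$\kappa$-round} if it contains a ball of volume $\kappa^{-d}\vol C$.

\begin{thm}\label{sharp}
Let $d\to\infty$ and $\e=\e(d)\to0$.
\vskip0.2cm
(1) If $\ln(1/\e)=d^{o(1)}$ and $\kappa=d^{o(1)}$, then every $\kappa$-round convex body with $\delta(C)\ge1-\e$ satisfies
$$\theta(C)\le\left(\frac12+o(1)\right)\frac{d\ln d}{\ln(1/\e)}.$$

(2) If $\ln(1/\e)\le d\ln d$, then there is a centrally symmetric $4$-round convex body with $\delta_L(C)\ge1-\e$ and
$$\theta(C)\ge\left(\frac12-o(1)\right)\frac{d\ln d}{\ln(1/\e)}.$$
\end{thm}

\subsection{Previous results and future perspectives}

Apart from \eqref{pros}, work on the pair of densities has concentrated on low dimensions. Ismailescu \cite{Ism} proved inequalities between $\delta_L$ and $\theta_L$ for centrally symmetric convex disks, and W.~Kuperberg \cite{Ku} studied the set $\Omega_2$.

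Without information on packings one has Rogers' bound $\theta_T(C)\le(1+o(1))d\ln d$ \cite{Ro57}, whose lower-order terms were improved by G.~Fejes T\'oth \cite{FT}. Theorem~\ref{main}(1) lowers its leading constant for every fixed $x>0$. The proof combines the random translations of these papers with the greedy filling of holes from \cite{Pr}. For the ball, Dumer \cite{Du} obtained $(\frac12+o(1))d\ln d$; see also \cite{BGLPS}. His idea of using nets on two scales is behind Theorem~\ref{sharp}(1).

The main part of our work is the lower bounds. Li and Liu \cite{LL} recently found bodies with $\theta_L\ge cd\ln d$ by cutting a ball with a Poisson family of slabs. A preprint of OpenAI \cite{OAI} extended this to $\theta_T\ge cd\ln d$. The bodies of \cite{OAI} are so close to a ball that their packing density is exponentially small, so they do not bear on Question~\ref{Q}. From these two papers we take the use of random slabs, the reduction of all coverings to finitely many local patterns, and the choice of test points separated on two scales.

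There are three new ingredients. First, we cut a body which tiles, the Voronoi cell of a random lattice, and we remove only an $\e$ part of it. Second, we draw the slabs from a Gaussian--exponential measure, of a kind familiar from max-stable processes \cite{dH}. With this measure, removing a point from one copy costs $(1+o(1))\ln(1/\e)$ in the logarithm of the probability, even for $\e$ as small as $d^{-d}$. Third, the clustering of caps and Janson's inequality in \cite{LL,OAI} are replaced by an abstract lemma on Poisson processes (Lemma~\ref{poisson}), which loses nothing in the leading term. The opposite corner of $\Omega_d$ is reached by deleting facets of the same Voronoi cell.

Several problems remain. We do not settle Kuperberg's conjecture for congruent copies in a fixed dimension. When $\e\to0$ and $\ln(1/\e)=o(d\ln d)$, our results place the constant in \eqref{order} between $\frac12$ and $1$, and we do not know its value. Finally, $\theta_T\le1+2^{-d/200}$ is compatible with an exponentially small $\delta_T$, but we do not know whether the scale $d^{-d}$ is needed in the second line of \eqref{pros}.

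\section{Proof of the upper bounds}

From now on the volume is normalized by $\vol B(r)=r^d$, and we put $\ell=\ln(1/\e)$. We use two standard facts.

First, $\delta,\theta,\delta_T,\theta_T$ are approached by arrangements that are periodic under a lattice $t\Z^d$, where $t$ may be required to be a multiple of any given positive number. Indeed, take a large cube in which a given arrangement has nearly its overall density or better, keep the copies inside it (for packings) or meeting it (for coverings), and repeat periodically; see \cite[Chapter 1]{Ro64}.

Second, in each of the three settings
\begin{equation}\label{mono}
C\subset C'\quad\Longrightarrow\quad\frac{\delta(C)}{\vol C}\ge\frac{\delta(C')}{\vol C'}\quad\text{and}\quad\frac{\theta(C)}{\vol C}\ge\frac{\theta(C')}{\vol C'}.
\end{equation}
Since the densities are invariant under homotheties, it follows that they are continuous in the Hausdorff metric.

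\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put the centroid of $C$ at the origin, so that $-C\subset dC$. Take a periodic translative packing of density $x'$ close to $x$, and regard it as a packing of a torus $\mathbb T$. Let
$$\alpha=\frac1{d\ln d},\qquad m=\left\lceil\frac{d\ln(1/\alpha)}{\ln\frac1{1-x'}}\right\rceil.$$
The union of $m$ independent uniform shifts of the packing misses a given point with probability $(1-x')^m\le\alpha^d$. Fix shifts for which the uncovered set $U$ has volume at most $\alpha^d\vol\mathbb T$.

Let $Y\subset\mathbb T$ be a maximal set such that the bodies $y-\alpha C$, $y\in Y$, are disjoint and lie in $U$. They are embedded in $\mathbb T$, so $|Y|\vol C\le\vol\mathbb T$. For any $z\in\mathbb T$ the body $z-\alpha C$ meets either a member $a+C$ of a shifted packing or some $y-\alpha C$. In the first case $z\in a+(1+\alpha)C$. In the second case
$$z\in y+\alpha(C-C)\subset y+(d+1)\alpha C\subset y+(1+\alpha)C.$$
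Hence $\theta_T(C)\le(1+\alpha)^d(mx'+1)$. It remains to substitute $m$ and let $x'\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
We may assume that $B(1)\subset C$ and $\vol C\le\kappa^d$. Put
$$\alpha=\frac1{d\ln d},\qquad\beta=\frac1{\ln d},\qquad k=\left\lfloor\sqrt{\frac{\beta d}{4\ell}}\right\rfloor=d^{1/2-o(1)}.$$
Take a periodic packing of density at least $1-2\e$, shift it uniformly at random, and then rotate it at random. The law of the resulting packing $\{\sigma_iC\}$ is invariant under rigid motions. Let $U_0$ be the complement of its union, and let $U$ be the complement of the union of the bodies $\sigma_i((1+\alpha)C)$. Then $U+B(\alpha)\subset U_0$.

Fix a sphere $S$ of radius at most $k\alpha$, and let $f$ be the proportion of $S$ lying in $U$. By Markov's inequality, with probability at least $1-4\e$ at least half of $S$ is outside $U_0$. Now recall that for a subset of $S^{d-1}$ of normalized measure at least $\frac12$, the points at distance more than $t$ from it have measure at most $2e^{-dt^2/4}$ \cite[Theorem 14.1.1]{Ma}. So on this event $f\le2e^{-d/(4k^2)}\le2\e^{1/\beta}$. Therefore
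$$\E f^\beta\le6\e.$$

Take $m$ independent packings of this kind, with sets $U^{(j)}$ and proportions $f_j$. Rotating them independently about the centre of $S$ does not change their joint law. Hence, for a finite set $N\subset S$,
$$\Prob\Big(N\cap\bigcap_jU^{(j)}\ne\emptyset\Big)\le\E\min\Big(1,\,|N|\prod_jf_j\Big)\le|N|^\beta(6\e)^m.$$
A ball of radius $k\alpha$ has an $\alpha$-net of at most $(3k)^d$ points. Moving them radially, we get a $2\alpha$-net lying on $k$ concentric spheres of radii $\alpha,2\alpha,\dots,k\alpha$. So the copies of $(1+3\alpha)C$ coming from the $m$ packings fail to cover this ball with probability at most $k(3k)^{\beta d}(6\e)^m$.

A large cube can be covered by such balls, with asymptotically at most $(2/(k\alpha))^d$ balls per unit volume. Each ball that is not yet covered fits into one additional copy of $C$. Letting the cube grow, we obtain
$$\theta(C)\le(1+3\alpha)^d\big(m+M(6\e)^m\big),\qquad M=\left(\frac{2\kappa}{k\alpha}\right)^dk(3k)^{\beta d}.$$
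Here $\ln M=(\frac12+o(1))d\ln d$, and we take $m=\lceil\ln M/(\ell-\ln6)\rceil$.
\end{proof}

\section{Cutting a body by random slabs}

We start with the probabilistic lemma. It puts no condition on how the sets with the same index $z$ overlap.

\begin{lm}\label{poisson}
Let $\Pi$ be a Poisson process with a finite non-atomic intensity measure $\mu$. For each $z$ in a nonempty finite set $Z$, let $H_{z,1},\dots,H_{z,n_z}$ be measurable sets with $a_{z,i}=\mu(H_{z,i})\in(0,1]$. Suppose that for all $z\in Z$ and all $z'\ne z$
$$\sum_i\Big(4+\ln\frac1{a_{z,i}}\Big)\le\ln|Z|,\qquad\sum_{i,j}\frac{\mu(H_{z,i}\cap H_{z',j})}{a_{z,i}\,a_{z',j}}\le1.$$
Then with probability at least $1/15$ there is $z$ such that $\Pi$ meets $H_{z,i}$ for every $i$.
\end{lm}

\begin{proof}
We may assume that all $n_z$ are positive. Fix $z$, omit it from the notation, and order the sets so that $a_1\le\dots\le a_n$. A \emph{run} is a sequence $\xi=(h_1,\dots,h_r)$ that meets every $H_i$, in which each $h_t$ lies in the first set $H_{i_t}$ missed by $h_1,\dots,h_{t-1}$. The points of a run are distinct, and $i_1<\dots<i_r$. Put $f(\xi)=\prod_ta_{i_t}^{-1}$.

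Independently of $\Pi$, take independent points $g_i$ with laws $a_i^{-1}\mu|_{H_i}$. Go through $i=1,\dots,n$ and keep $g_i$ if $H_i$ contains no point kept earlier. The kept points form a random run $\Xi$, whose density with respect to $\sum_r\mu^{\otimes r}$ is $f$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives, for measurable $F\ge0$,
\begin{equation}\label{mecke}
\E\sum_{\text{runs }\xi\subset\Pi}f(\xi)F(\xi,\Pi)=\E F(\Xi,\Pi\cup\Xi).
\end{equation}
Call a run $\xi$ \emph{light} in a finite set $\omega\supset\xi$ if $\prod_t|\omega\cap H_{i_t}|\le e^{4n}$. Let $L_z$ be the sum of $f(\xi)$ over the light runs in $\Pi$. If $L_z>0$, then $\Pi$ meets every $H_i$. We prove three estimates.

\textit{(a) $L_z\le|Z|$.} The numbers $\prod_t|\Pi\cap H_{i_t}|^{-1}$, taken over all runs in $\Pi$, add up to at most 1. Indeed, they are the probabilities of the runs when each next point is chosen uniformly from $\Pi\cap H_{i_t}$. Hence $L_z\le e^{4n}\prod_ia_i^{-1}\le|Z|$.

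\textit{(b) $\frac12\le\E L_z\le1$.} By \eqref{mecke}, $\E L_z$ is the probability that $\Xi$ is light in $\Pi\cup\Xi$. Let $J$ be the set of kept indices. The inequality $\ln u\le u-1$ gives
$$\ln\prod_{i\in J}|(\Pi\cup\Xi)\cap H_i|\le\sum_{i\in J}|\Pi\cap H_i|+\big|\{(i,j)\in J^2:\ i<j,\ g_j\in H_i\}\big|.$$
The first term has mean at most $n$. For $i<j$, let $E_{ij}$ be the event that no point kept before step $i$ lies in $H_i\cup H_j$. It depends only on $g_1,\dots,g_{i-1}$, and it holds if $i,j\in J$. As $a_i\le a_j$,
$$\Prob(i,j\in J,\ g_j\in H_i)\le\Prob(E_{ij})\frac{\mu(H_i\cap H_j)}{a_j}\le\Prob(E_{ij},\ g_i\in H_j).$$
The last event says that $g_i$ is the first kept point in $H_j$. For fixed $j$ these events are disjoint, so the second term also has mean at most $n$. Markov's inequality proves (b).

\textit{(c) $\E L_zL_{z'}\le e$ for $z'\ne z$.} Mark the objects belonging to $z'$ by primes. By \eqref{mecke},
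$$\E L_zL_{z'}\le\E\sum_{\xi'\subset\Pi\cup\Xi}f'(\xi').$$
Fix $\Xi$. Sort the runs $\xi'$ according to the set $M$ of pairs $(h,j)$ such that $\xi'$ uses the point $h\in\Xi$ for the index $j$. Each $h$ and each $j$ occurs in $M$ at most once, and $h\in H'_j$ for $(h,j)\in M$. By the Mecke formula, the expected contribution of a given $M$ is $\prod_{(h,j)\in M}1/a'_j$ times a probability: namely, the probability that the selection procedure for $z'$, with $g'_j$ replaced by $h$ for $(h,j)\in M$, keeps all these points. Summing over $M$, we get at most
$$\prod_{h\in\Xi}\Big(1+\sum_j\frac{\mathbf 1[h\in H'_j]}{a'_j}\Big)\le\prod_{i=1}^n\Big(1+\sum_j\frac{\mathbf 1[g_i\in H'_j]}{a'_j}\Big).$$
The points $g_i$ are independent, so by the second hypothesis the right-hand side has mean at most $e$.

For $Y=\sum_zL_z$ we now have $\E Y\ge|Z|/2$ and $\E Y^2\le(1+e)|Z|^2$. Thus $\Prob(Y>0)\ge(\E Y)^2/\E Y^2>1/15$.
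\end{proof}

The next statement says that a small part of a body can be cut off so as to spoil all its thin coverings. Here and below $d$ is large, and $o(1)$ is uniform in all other parameters.

\begin{prp}\label{cut}
There is an absolute constant $A$ with the following property. Let $0<\e\le\frac12$ with $\ell\le d\ln d$, let $e\le v\le d^3$, and put $R=v^{1/d}$. Let $D=-D$ be a convex body with $B(\frac14)\subset D\subset B(R)$ and $\vol D\le1+1/d$. Then there is a closed convex set $W=-W$ containing $B(\frac23)$ such that
$$\vol(D\setminus W)\le\frac\e2,\qquad\frac{\theta(D\cap W)}{\vol(D\cap W)}\ge\left(\frac12-o(1)\right)\frac{d\ln d}{\ell+A\ln v}.$$
\end{prp}

\begin{proof}
Put
$$k=4000,\quad s=2k^2+\frac\ell{\ln^2d},\quad b=\frac{sd}2,\quad\eta=d^{-3},\quad D^+=(1+4\eta)D.$$
Then $b\le d^2$, $D+B(\eta)\subset D^+$ and $\vol D^+\le1+o(1)$.

\medskip
\textit{Step 1. The slabs.} Consider the measure on the pairs $(p,t)\in\R^d\times\R$ given by
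$$d\mu_0=\frac\e{16}\,e^{-bR^2}\Big(\frac b\pi\Big)^{d/2}e^{-b|p|^2}\,2b\,e^{2bt}\,dp\,dt,$$
where $dp$ is the usual Lebesgue measure. Integrating in $t$ and completing the square, we find that for every $u\in\R^d$
\begin{equation}\label{I}
I(u):=\mu_0\{(p,t):\ t<\langle p,u\rangle\}=\frac\e{16}\,e^{b(|u|^2-R^2)}.
\end{equation}
Under the normalized restriction of $\mu_0$ to this set, $p$ is Gaussian with mean $u$ and $\E|p-u|^2=d/(2b)=1/s$, while $\langle p,u\rangle-t$ is independent of $p$ and exponential with rate $2b$.

Let $\mu$ be the restriction of $\mu_0$ to $\{|p|\le1.1,\ 0.8\le t\le2\}$, and let $\Pi$ be a Poisson process with this finite intensity. Define
$$W=\{u:\ |\langle p,u\rangle|\le t\ \text{ for all }(p,t)\in\Pi\}.$$
Then $W\supset B(\frac23)$. For $u\in D$ we have $\Prob(u\notin W)\le2I(u)\le\e/8$. By Markov's inequality,
\begin{equation}\label{volume}
\Prob\big(\vol(D\setminus W)\le\e/2\big)\ge\tfrac12.
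\end{equation}

\medskip
\textit{Step 2. The cost of removing a point.} Call $u$ \emph{shallow} if $u\in D^+$ and $|u|^d\ge d^{-2}$. Then $|u|=1+o(1)$, and the set
$$H(u)=\Big\{(p,t):\ |p-u|\le\frac1k,\ \ \frac1b<\langle p,u\rangle-t<\frac2b\Big\}$$
lies in the region where $\mu=\mu_0$. As $1.1\eta\le1/b$, we have
\begin{equation}\label{kill}
\Pi\cap H(u)\ne\emptyset\quad\Longrightarrow\quad W\cap(u+B(\eta))=\emptyset.
\end{equation}
Since $1/s\le1/(2k^2)$, the Gaussian vector above satisfies $|p-u|\le1/k$ with probability at least $\frac12$. Also $\frac12(e^{-2}-e^{-4})>\frac1{20}$. Therefore
$$I(u)/20\le\mu(H(u))\le I(u)\le1.$$
We have $b(R^2-|u|^2)\le2bR^2\ln(R/|u|)=sR^2\ln(v/|u|^d)$ and $R^2\le2$. With $\ln^+=\max(\ln,0)$ this gives
\begin{equation}\label{cost}
\ln\frac1{\mu(H(u))}\le\ell+6+2s\ln v+2s\ln^+|u|^{-d}\le2s\ln^2d.
\end{equation}
For two shallow points, $H(u)\cap H(u')$ lies in $\{t<\langle p,(u+u')/2\rangle\}$. By \eqref{I},
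\begin{equation}\label{overlap}
\mu(H(u)\cap H(u'))\le\sqrt{I(u)I(u')}\,e^{-b|u-u'|^2/4}\le e^{-b|u-u'|^2/4}.
\end{equation}

Define the \emph{cost function}
$$w(u)=\begin{cases}\ell+10+2s\ln v+2s\ln^+|u|^{-d}&\text{if $u$ is shallow},\\ d^2&\text{if }|u|^d<d^{-2},\\0&\text{otherwise}.\end{cases}$$
Note that $\int\ln^+|u|^{-d}\,du=1$ and $s\ln v\le2k^2\ln v+3\ell/\ln d$. Hence, with $A=9k^2$,
\begin{equation}\label{mean}
1\le\int w\le(\ell+10+2s\ln v)\vol D^++2s+1\le(1+o(1))(\ell+A\ln v).
\end{equation}

\medskip
\textit{Step 3. Patterns.} Let $Q=[0,d^{-1/2})^d$. This cube has diameter 1, and $\vol Q\ge(2\pi e)^{-d/2}\ge5^{-d}$. Put
$$T=\tfrac12d\ln d-2d\ln\ln d.$$
Fix an $(\eta/8)$-net of the orthogonal group in the operator norm, with $e^{O(d^2\ln d)}$ elements. Call an isometry $\sigma$ \emph{rounded} if its linear part is in this net and its \emph{centre} $\sigma(0)$ is in $d^{-9/2}\Z^d$. At most $e^{d^3}$ rounded isometries have their centre in $B(3)$.

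A \emph{pattern} is a nonempty list $(\sigma_i)$ of at most $5^d$ rounded isometries with centres in $B(3)$, repetitions allowed, such that the set
$$G=\Big\{z\in Q:\ \sum_iw(\sigma_i^{-1}z)\le T\Big\}$$
has volume at least $\vol Q/(2d)$. The family of patterns does not depend on $\Pi$, and it has at most $\exp(6^d)$ members.

Let $z\in G$. Since $T<d^2$, every point $\sigma_i^{-1}z$ that lies in $D^+$ is shallow, and there are at most $d^2$ such indices $i$. We call $z$ a \emph{hole} if $\Pi$ meets $H(\sigma_i^{-1}z)$ for all these indices.

\medskip
\textit{Step 4. Every pattern has a hole.} Fix a pattern. Split $Q$ into $k^d$ equal cubes, each of diameter $1/k$ and of volume at least $(5k)^{-d}$. Call such a cube $q$ \emph{rich} if $\vol(G\cap q)\ge\vol q/(4d)$. There are at least $k^d/(4d)$ rich cubes.

Let $q$ be rich and $\varphi=7\ln d/\sqrt d$. Take a maximal set $Z\subset G\cap q$ such that
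$$|\sigma_i^{-1}z-\sigma_j^{-1}z'|\ge\varphi\quad\text{for all $i,j$ and all distinct }z,z'\in Z.$$
The balls of radius $\varphi$ about the points $\sigma_j\sigma_i^{-1}z$, $z\in Z$, cover $G\cap q$. Hence
$$|Z|\ge\frac{(5k)^{-d}}{4d\cdot25^d\varphi^d}\ge e^T.$$
Apply Lemma~\ref{poisson} to the sets $H(\sigma_i^{-1}z)$ with $z\in Z$ and $\sigma_i^{-1}z\in D^+$. Its first hypothesis follows from \eqref{cost} and the definition of $G$. By \eqref{cost} and \eqref{overlap}, the sum in its second hypothesis is at most
$$d^4\exp\big(4s\ln^2d-b\varphi^2/4\big)\le d^4\exp(-2s\ln^2d)\le1.$$
So $q$ contains a hole with probability at least $1/15$.

Let $m_q$ be the centre of $q$. The event that $q$ contains a hole depends only on those $(p,t)\in\Pi$ for which $p$ is within $3/(2k)$ of some $\sigma_i^{-1}m_q$. Say that $q$ and $q'$ \emph{conflict} if $|\sigma_i^{-1}m_q-\sigma_j^{-1}m_{q'}|\le3/k$ for some $i,j$. In this case $q'$ lies in the ball of radius $4/k$ about $\sigma_j\sigma_i^{-1}m_q$. Thus each cube conflicts with at most $25^d(4/k)^d(5k)^d=500^d$ cubes, itself included. We can therefore select at least $8^d/(4d)\ge7^d$ rich cubes, no two of which conflict. Their events are independent, so the pattern has no hole with probability at most $(14/15)^{7^d}$.

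As $\exp(6^d)(14/15)^{7^d}\to0$, this and \eqref{volume} allow us to fix $\Pi$ so that $\vol(D\setminus W)\le\e/2$ and every pattern has a hole.

\medskip
\textit{Step 5. From coverings to patterns.} Let $K=D\cap W$. Suppose that $\{\tau_iK\}$ is a covering of $\R^d$, where the $\tau_i$ are isometries. Suppose also that it is periodic under a sublattice of $d^{-1/2}\Z^d$ and has $\nu$ copies per unit volume, where
\begin{equation}\label{nu}
\nu\int w\le\Big(1-\frac1d\Big)T.
\end{equation}
In particular $\nu\le d^2$. Replace each $\tau_i$, in a periodic way, by a rounded isometry $\sigma_i$ whose linear part is within $\eta/8$, and whose centre is within $\eta/2$, of those of $\tau_i$.

The periodic function $\sum_iw(\sigma_i^{-1}z)$ has mean $\nu\int w$. So it is at most $T$ on at least a $1/d$ part of space. Consequently, for at least a $1/(2d)$ part of the points $a\in d^{-1/2}\Z^d$, it is at most $T$ on at least a $1/(2d)$ part of the cube $a+Q$.

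On the other hand, each centre lies in $a+B(3)$ for at most $4^d/\vol Q$ of the points $a$. So the mean number of centres in $a+B(3)$ is at most $4^d\nu$. The proportion of $a$ for which this number exceeds $5^d$ is at most $d^2(4/5)^d<1/(2d)$. Hence some $a$ is good in both respects. After a translation we may assume that $a=0$.

A copy $\tau_iK$ can meet $Q$ only if $\sigma_i(0)\in B(3)$. The isometries $\sigma_i$ with this property form a pattern. Let $z\in Q$ be its hole, and let $\tau_iK$ contain $z$. We have
$$|\tau_i^{-1}z-\sigma_i^{-1}z|\le4\cdot\frac\eta8+\frac\eta2=\eta.$$
Since $\tau_i^{-1}z\in D$, it follows that $\sigma_i^{-1}z\in D^+$. Thus $\Pi$ meets $H(\sigma_i^{-1}z)$, and \eqref{kill} gives $\tau_i^{-1}z\notin W$. This is a contradiction.

So no such covering satisfies \eqref{nu}, and $\theta(K)/\vol K\ge(1-1/d)T/\int w$. Now \eqref{mean} finishes the proof.
\end{proof}

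\section{Proof of the lower bounds}

We need a tile that can be made round in two ways at little expense: by intersecting it with a ball, and by enlarging it until it contains a ball.

\begin{lm}\label{tile}
Let $d$ be large and $0<\e\le\frac12$. There are a lattice of covolume 1 with Voronoi cell $V\supset B(\frac14)$, a convex body $P=-P$, and a number $v\in[e,d^3]$ with $\ln v\le6\ln(\ell+5)$, such that
$$\vol\big(V\setminus B(v^{1/d})\big)\le\frac\e2,\qquad V\cup B(\tfrac23)\subset P\subset B(\tfrac43),\qquad\vol P\le1+2^{-d/200}.$$
\end{lm}

\begin{proof}
Let $\Lambda$ be a random lattice of covolume 1 with the Haar--Siegel distribution. We use three known results.
\begin{itemize}
\item Siegel \cite{Si}: $\E\sum_{\lambda\in\Lambda\setminus\{0\}}g(\lambda)=\int g$ for integrable $g\ge0$.
\item Rogers \cite{Ro58}, see also \cite[Section 2.2]{ORW}: if $r^d\le d/10$, then the expected proportion of space not covered by $B(r)+\Lambda$ is $e^{-r^d}+O(e^{-d/10})$.
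\item Ordentlich, Regev and Weiss \cite[Theorem 1.2]{ORW}: with probability $1-o(1)$ we have $B(R_1)+\Lambda=\R^d$, where $R_1=d^{3/d}$.
\end{itemize}
By the first and the third of them, $B(\frac14)\subset V\subset B(R_1)$ with probability $1-o(1)$.

If $\ell>\sqrt d$, take $v=d^3$; then $V\subset B(v^{1/d})$. Otherwise take $v=\ell+5$. The proportion of space not covered by $B(r)+\Lambda$ equals $\vol(V\setminus B(r))$. For $r=v^{1/d}$ its mean is at most $\e/100$, so it exceeds $\e/2$ with probability at most $1/50$.

Next, put
$$P=\big\{u\in B(R_1):\ \langle u,\lambda\rangle\le|\lambda|^2/2\ \text{ for all }\lambda\in\Lambda\text{ with }|\lambda|\ge\tfrac43\big\}.$$
When $V\subset B(R_1)$, this body satisfies the required inclusions. A point $u\in P\setminus V$ has $\langle u,\lambda\rangle>|\lambda|^2/2$ for some $\lambda\in\Lambda$ with $0<|\lambda|<\frac43$, and then $|u-\lambda/2|^2<R_1^2-|\lambda|^2/4$. By Siegel's formula,
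$$\E\vol(P\setminus V)\le\int_0^{4/3}d\,r^{d-1}\big(R_1^2-r^2/4\big)^{d/2}\,dr\le\Big(\frac{4\sqrt5}9+o(1)\Big)^d,$$
because $r\sqrt{R_1^2-r^2/4}$ increases on $[0,\frac43]$ and $R_1\to1$. As $4\sqrt5/9<0.994<2^{-1/200}$, we get $\vol(P\setminus V)\le2^{-d/200}$ with probability $1-o(1)$. So all the requirements hold together with positive probability.
\end{proof}

Let $0<\e\le\frac12$ and $\ell\le d\ln d$. Take $V,P,v$ from Lemma~\ref{tile} and put $R=v^{1/d}$. Apply Proposition~\ref{cut} to $D=P\cap B(R)$, and let $W'=W\cap B(R)$. For $(s,t)\in[0,1]^2$ define
$$C_{s,t}=\big((1-s)V+sP\big)\cap(1+t)W'.$$
These centrally symmetric bodies contain $B(\frac14)$ and depend continuously on $(s,t)$. They all lie between $C_{0,0}=V\cap W'$ and $P$, and
$$\vol C_{0,0}\ge1-\vol(V\setminus B(R))-\vol(D\setminus W)\ge1-\e.$$
We estimate the densities on the four sides of the square, using \eqref{mono} each time.

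For $s=0$ the body lies in the lattice tile $V$. Hence
\begin{equation}\label{s0}
\delta_L(C_{0,t})\ge1-\e.
\end{equation}
For $s=1$ it contains $B(\frac23)$. Kabatiansky and Levenshtein \cite{KL} proved that the packing density of a ball is at most $2^{-(0.599+o(1))d}$. Since $\log_2\frac32<0.585$,
\begin{equation}\label{s1}
\delta(C_{1,t})\le2^{-(0.599+o(1))d}\Big(\frac32\Big)^d\vol P\le2^{-d/200}.
\end{equation}
For $t=0$ it lies in $P\cap W'=D\cap W$. Hence
\begin{equation}\label{t0}
\theta(C_{s,0})\ge\left(\frac12-o(1)\right)\frac{(1-\e)\,d\ln d}{\ell+6A\ln(\ell+5)}.
\end{equation}
For $t=1$ it contains $V$, because $2W'\supset B(\frac43)\supset P$. Hence
\begin{equation}\label{t1}
\theta_L(C_{s,1})\le\vol P\le1+2^{-d/200}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Take $C=C_{0,0}$. It contains $B(\frac14)$ and has volume at most 1, so it is $4$-round. As $\e\to0$, we have $\ln(\ell+5)=o(\ell)$. The claim follows from \eqref{s0} and \eqref{t0}.
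\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Put $\e=\min(\frac12,1-x)$, so that $\ln2\le\ell\le\ln\frac2{1-x}$. We may assume that $c\le1$. Then $y>1$ implies $\ell\le d\ln d$, and the bodies $C_{s,t}$ are defined. If the absolute constant $c$ is small enough, the right-hand side of \eqref{t0} is at least $y$.

Choose any of the three settings, and let $X(s,t)$ and $Y(s,t)$ be the corresponding packing and covering densities of $C_{s,t}$. These functions are continuous. By \eqref{chain} and \eqref{s0}--\eqref{t1},
$$X(1,t)\le x\le X(0,t),\qquad Y(s,1)\le y\le Y(s,0)$$
for all $s,t\in[0,1]$. By the Poincar\'e--Miranda theorem \cite{Kul}, there is a point of the square at which $X=x$ and $Y=y$.
\end{proof}

\end{document}
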